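\documentclass{scrartcl}
\title{A phase transition\\for trades and large sets\\of subspace designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qbinom}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cork}{\operatorname{cork}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
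\maketitle

\begin{abstract}
Large sets $\LS_q[N](t,k,v)$ are commonly assembled from $(N,t)$-partitionable sets of $k$-subspaces.
We show that for every fixed $q$, the supply of such sets collapses when $v-2t$ drops below a constant multiple of $\log t$.
Let $\kappa=(k-t)(v-k-t)$ and $t\to\infty$.
If $q^\kappa\leq t^{1/2-\varepsilon}$, the removal of a vanishing fraction of the $k$-subspaces destroys every trade.
As a consequence, there are dense sets which satisfy all divisibility conditions and have no nonempty partitionable subset, and every design is determined by its restriction to a vanishing fraction of the Gra{\ss}mannian.
If $q^\kappa\geq t^{1+\varepsilon}$, then every set of $k$-subspaces can be halved up to a vanishing fraction of the Gra{\ss}mannian.

The proof bounds the Hilbert function of the matrices of a given rank, deduces that all sublattices of the lattice of null designs have a large determinant, and applies the reverse Minkowski theorem.
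\end{abstract}

\section{Introduction}
Fix a $v$-dimensional vector space $V$ over $\GF(q)$, and write $\G$ for the set of its \emph{$k$-subspaces}, that is, its subspaces of dimension $k$.
A set $\B\subseteq\G$ is a \emph{$t$-$(v,k,\lambda)_q$ subspace design} if it covers every $t$-subspace exactly $\lambda$ times.
A \emph{large set} $\LS_q[N](t,k,v)$ is a partition of $\G$ into $N$ such designs with a common $\lambda$.
Its parameters are \emph{admissible} if $N$ divides $\qbinom{v-i}{k-i}{q}$ for all $0\leq i\leq t$.

The basic question is to what extent admissibility implies existence.
For designs on sets and $N=2$, Hartman's halving conjecture \cite{Har87} asserts that it always does.
The first large sets of subspace designs with $t=2$ were found by computer, see \cite{BKOW14}, and infinite series followed in \cite{BKKL17,KLW18}.
The probabilistic method of Kuperberg, Lovett and Peled \cite{KLP17,LRV20} gave subspace designs \cite{FLV14} and large sets \cite{BJ22} for every $t$.
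Keevash, Sah and Sawhney \cite{KSS} proved that for fixed $q,t,k,\lambda$ and large $v$, the divisibility conditions suffice for the existence of a design.

These general results need $v$ to be large compared to $2t$.
The recursive constructions, in contrast, are fed by large sets with $v$ close to the smallest possible value $2t+2$.
They work with the following notions \cite{BKKL17}.
Two vectors $x,x'\in\Z^\G$ are \emph{$t$-equivalent} if
\[
\sum_{B\geq T}x(B)=\sum_{B\geq T}x'(B)\qquad\text{for all $t$-subspaces $T$.}
\]
Subsets of $\G$ are identified with their characteristic vectors.
A \emph{trade} is a pair of disjoint nonempty $t$-equivalent sets, see \cite{KMP16}.
A set is \emph{$(N,t)$-partitionable} if it is the disjoint union of $N$ pairwise $t$-equivalent sets.
We call it \emph{$(N,t)$-admissible} if it is the sum of $N$ pairwise $t$-equivalent integer vectors, so that no divisibility condition stands in the way of a partition.
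For the set $\G$, the first property means that an $\LS_q[N](t,k,v)$ exists, and by \cite{RS89} the second one means that its parameters are admissible.

In this paper, we show that near $v=2t$ the two properties are very far apart.
Throughout, we assume $1\leq t<k\leq v/2$, the last inequality being the usual normalization by duality, and we put
\[
n=\#\G=\qbinom{v}{k}{q}\qquad\text{and}\qquad\kappa=(k-t)(v-k-t).
\]
Up to a factor of at most $4$, the number $q^\kappa$ is the ratio of the number of $k$-subspaces to the number of $t$-subspaces.

\begin{theorem}\label{thm:main}
For every prime power $q$ there is a constant $c>0$ with the following property.
Suppose that $q^\kappa\leq c\sqrt{k}/\log k$, and let
\[
\beta=\exp\bigl(-c\sqrt{k}\,q^{-\kappa}\bigr)\leq 1/k.
\]
\begin{enumerate}
\item There is a set $\ZZ\subseteq\G$ of size at most $\beta n$ such that any two $t$-equivalent subsets of $\G$ having the same intersection with $\ZZ$ are equal.
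In other words, $\G\setminus\ZZ$ contains no trade.
\item For every prime power $N$, there is an $(N,t)$-admissible set of size at least
\[
(1-\beta)n-(N-1)\qbinom{v}{t}{q}\;\geq\;(1-\beta-4Nq^{-\kappa})\,n
\]
which has no nonempty $(N,t)$-partitionable subset.
\item For each $\lambda$, there are at most $2^{\beta n}$ designs with parameters $t$-$(v,k,\lambda)_q$.
For each $N$, there are at most $N^{\beta n}$ large sets $\LS_q[N](t,k,v)$.
\item Apart from a fraction of at most $2^{-k}$, each subset of $\G$ is $t$-equivalent only to itself.
\end{enumerate}
\end{theorem}

The theorem applies to large $t$ whenever $q^\kappa\leq t^{1/2-\varepsilon}$.
If in addition $\kappa\to\infty$, the linear system describing $t$-equivalence has only $o(n)$ equations in $n$ unknowns, and the sets in (ii) comprise almost all of $\G$.
For $q^\kappa\geq t^{1+\varepsilon}$, the pigeonhole principle gives the opposite behavior (Proposition~\ref{prop:converse}).
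Hence there is a phase transition at $\kappa=\Theta(\log t)$, and we locate it up to a factor of $2+o(1)$.

To our knowledge, this is the first result showing that divisibility fails to govern the partitionability of dense sets of subspaces for fixed $N$.
It falls short of deciding the question for $\G$ itself: we do not exhibit an admissible parameter set without a large set.
What follows is that in this range, no existence proof can apply to all admissible sets of the density in (ii).

\section{Preliminaries}
Let $p$ be the characteristic of $\GF(q)$.
Logarithms without a base are natural.
The positive constants $c_1,c_2,\ldots$ and $k_0$ depend only on $q$.
From $\prod_{j\geq1}(1-q^{-j})>1/4$ we get
\[
q^{i(v-i)}\leq\qbinom{v}{i}{q}<4q^{i(v-i)}\qquad\text{and hence}\qquad\qbinom{v}{t}{q}\leq4q^{-\kappa}n.
\]
The easy side of the transition is the classical counting argument for equal subset sums.

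\begin{proposition}\label{prop:converse}
Let $\gamma=4q^{-\kappa}\bigl(2+\kappa(t+1)\log_2q\bigr)$.
The subsets of $\G$ fall into at most $2^{\gamma n}$ classes under $t$-equivalence.
Every subset of $\G$ becomes $(2,t)$-partitionable after the removal of at most $\gamma n$ elements.
If $q$ is fixed, $t\to\infty$ and $q^\kappa\geq t^{1+\varepsilon}$, then $\gamma\to0$.
\end{proposition}

\begin{proof}
The number of members of a set through a given $t$-subspace takes at most $\qbinom{v-t}{k-t}{q}+1\leq4q^{\kappa(t+1)}$ values, which bounds the number of classes.
So a set with more than $\gamma n$ elements has two different $t$-equivalent subsets.
Deleting their intersection from both gives a trade.
We remove trades as long as possible; their union is $(2,t)$-partitionable.
The last statement is clear.
\end{proof}

We recall the following facts on the $q$-Johnson scheme \cite{Del76,Dun78}.
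There is an orthogonal decomposition $\R^\G=E_0\oplus\cdots\oplus E_k$ into pairwise non-isomorphic irreducible $\GL(V)$-modules.
The sum $E_0\oplus\cdots\oplus E_i$ is spanned by the sets $\{B\in\G\mid U\leq B\}$ with $\dim U=i$.
In particular, each $E_i$ has a rational basis.
For $I\subseteq\{0,\ldots,k\}$, let
\[
E_I=\bigoplus_{i\in I}E_i\qquad\text{and}\qquad L_I=E_I\cap\Z^\G.
\]
Two integer vectors are $t$-equivalent if and only if their difference lies in the \emph{lattice of null designs} $L=L_{\{t+1,\ldots,k\}}$.

The \emph{determinant} $\det\Lambda$ of a lattice is its covolume in its real span, with $\det\{0\}=1$.
For $\Lambda\subseteq\Z^\G$, its square is a positive integer.
The integer points of a rational subspace and those of its orthogonal complement have the same determinant.
Thus
\begin{equation}\label{eq:complement}
\det L_I=\det L_{\{0,\ldots,k\}\setminus I}.
\end{equation}
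The next lemma is the standard argument behind the canonical filtration of a lattice \cite{Gra84}.

\begin{lemma}\label{lem:invariant}
The minimum $\sigma$ of $(\det\Lambda)^{1/\rk\Lambda}$ over all nonzero sublattices $\Lambda$ of $L$ is attained by some $L_I$ with $\emptyset\neq I\subseteq\{t+1,\ldots,k\}$.
\end{lemma}

\begin{proof}
The minimum exists since the squared determinants are integers.
For any two sublattices, $\det(\Lambda\cap\Lambda')\det(\Lambda+\Lambda')\leq\det\Lambda\det\Lambda'$, and the ranks on both sides have the same sum.
So the sum of two minimizers is a minimizer, and so is the sum of all minimizers.
This lattice is $\GL(V)$-invariant, hence it spans some $E_I$.
By minimality it has index $1$ in $L_I$.
\end{proof}

The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite[Theorem~1.2]{RSD24} reads as follows.
If $\Lambda$ is a lattice of rank $d$ all of whose sublattices have determinant at least $1$, and $\tau=10(\log d+2)$, then $\sum_{x\in\Lambda}\exp(-\pi\tau^2\|x\|^2)\leq3/2$.
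Applied to $\sigma^{-1}L$, it gives
\begin{equation}\label{eq:minkowski}
\sum_{x\in L\setminus\{0\}}\exp\bigl(-\pi\tau^2\sigma^{-2}\|x\|^2\bigr)\leq\frac12\qquad\text{with }\tau=10(\log n+2).
\end{equation}
So our task is to prove that $\sigma$ is large.

\section{The method of Hilbert functions}
For $S\subseteq\GF(p)^e$, let $\mu(S)$ be the smallest possible sum of the degrees of $\#S$ polynomials whose restrictions form a basis of the functions $S\to\GF(p)$.
Let $h_S(j)$ be the dimension of the space of functions on $S$ given by polynomials of degree at most $j$.
Choosing a basis greedily, we see that
\[
\mu(S)=\sum_{j\geq0}\bigl(\#S-h_S(j)\bigr)
\]
and that the minimum is attained by monomials.
Moreover, $\mu(S)$ is not changed by invertible affine substitutions, or by admitting coefficients from an extension field.
The use of the Hilbert function $h_S$ as a measure of complexity goes back to Smolensky \cite{Smo93}.

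A \emph{box} is a product $\Omega=\Omega_1\times\cdots\times\Omega_e$ of nonempty subsets of $\GF(p)$.
Its $j$th coordinate is \emph{free} if $\Omega_j=\GF(p)$.
We put
\[
d(\Omega)=\sum_{j=1}^e\frac{\#\Omega_j-1}{2}\qquad\text{and}\qquad
\delta(S,\Omega)=\frac{\#(S\cap\Omega)\cdot d(\Omega)-\mu(S\cap\Omega)}{\#\Omega},
\]
and we abbreviate $\delta(S)=\delta(S,\GF(p)^e)$.
Coordinates with $\#\Omega_j=1$ have no influence on $\delta(S,\Omega)$.
The following lemma connects $\delta$ to determinants.

\begin{lemma}\label{lem:det}
Let $M$ be a $\GF(p)$-vector space with basis $A_1,\ldots,A_e$, and let $\zeta=\exp(2\pi\mathrm{i}/p)$.
For $y\in\GF(p)^e$, let $\chi_y$ be the character of $M$ with $\chi_y(A_j)=\zeta^{y_j}$.
Let $S\subseteq\GF(p)^e$ be such that the complex span of $\{\chi_y\mid y\in S\}$ has a rational basis, and let $\Lambda$ be its intersection with $\Z^M$.
Then
\[
\log_p\det\Lambda\geq\frac{\#M\cdot\delta(S)}{p-1}.
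\]
\end{lemma}

\begin{proof}
Let $P$ be the matrix with the rows $\chi_y$, $y\in S$, and let the rows of $C$ be a basis of $\Lambda$.
Then $P=DC$ with a square matrix $D$.
As $\Lambda$ is a direct summand of $\Z^M$, the matrix $C$ has an integral right inverse, so $D$ has entries in $\Z[\zeta]$.
The orthogonality of characters yields
\[
|\det D|^2(\det\Lambda)^2=\det(PP^*)=p^{e\#S}.
\]
Thus $\det D$ divides a power of $p$ in $\Z[\zeta]$, which means that it is a unit times $(1-\zeta)^\nu$ for some $\nu\geq0$.
Since $|\det D|^2$ is rational, all conjugates of $\det D$ have the same absolute value.
Taking the norm gives $|\det D|^{p-1}=p^\nu$, and therefore
\[
\log_p\det\Lambda=\frac{e\#S}{2}-\frac{\nu}{p-1}.
\]

It remains to show $\nu\leq\mu(S)$.
Take monomials $y_1^{a_1}\cdots y_e^{a_e}$ attaining $\mu(S)$.
For each of them, the column vector
\[
\Bigl(\prod_{j=1}^e\bigl(1-\chi_y(A_j)\bigr)^{a_j}\Bigr)_{y\in S}
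\]
is an integer combination of columns of $P$.
So the square matrix $P'$ formed by these columns has a determinant divisible by $\det D$.
On the other hand, $(1-\zeta^{y_j})/(1-\zeta)\equiv y_j$ modulo $1-\zeta$.
If we divide each column of $P'$ by the respective power $(1-\zeta)^{a_1+\cdots+a_e}$ and reduce modulo $1-\zeta$, we get the evaluation matrix of our monomials on $S$, which is invertible.
Hence $1-\zeta$ divides $\det P'$ exactly $\mu(S)$ times.
\end{proof}

To bound $\delta$ from below, we cut a box into smaller ones.
A \emph{splitting procedure} consists of finitely many steps of two kinds: an invertible affine substitution in the free coordinates of the current box, or a partition of one of the sets $\Omega_j$, after which each resulting box is treated separately.
To \emph{reveal} a coordinate means to partition $\Omega_j$ into singletons.
All probabilities refer to a uniformly random point of the initial box.

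\begin{lemma}\label{lem:split}
Let $\Omega'$ be the box containing the random point at the end of a splitting procedure on $\Omega$.
Then $\delta(S,\Omega)\geq\mathbb{E}\,\delta(S,\Omega')$.
In particular, $\delta(S,\Omega)\geq0$.
\end{lemma}

\begin{proof}
Substitutions do not change $\delta$, so it suffices to treat a single partition $\Omega_1=P_1\cup\cdots\cup P_u$.
Let $\Omega^{(1)},\ldots,\Omega^{(u)}$ be the resulting boxes, and order the parts at random.
For each $i$, take polynomials attaining $\mu(S\cap\Omega^{(i)})$ and multiply them by $\prod_a(y_1-a)$, where $a$ runs over the elements of the parts preceding $P_i$.
This factor vanishes on the preceding boxes and nowhere on $\Omega^{(i)}$.
So altogether we obtain a basis of the functions on $S\cap\Omega$.
The expected degree of the factor is $(\#\Omega_1-\#P_i)/2=d(\Omega)-d(\Omega^{(i)})$.
Hence
\[
\mu(S\cap\Omega)\leq\sum_{i=1}^u\Bigl(\mu(S\cap\Omega^{(i)})+\#(S\cap\Omega^{(i)})\bigl(d(\Omega)-d(\Omega^{(i)})\bigr)\Bigr),
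\]
which is the claimed inequality.
For the last statement, reveal all coordinates.
\end{proof}

The boxes we are aiming at are the following ones.
The degree reduction in the proof is Smolensky's \cite{Smo87}.

\begin{lemma}\label{lem:mod}
Let $\ell\geq2$ be coprime to $p$, let $a$ be sufficiently large in terms of $\ell$, and let $S$ be the set of vectors in $\{0,1\}^a$ whose weight is divisible by $\ell$.
Then $\delta(S,\{0,1\}^a)\geq\sqrt{a}/(64\ell^2)$.
\end{lemma}

\begin{proof}
For large $a$ we have $\#S\geq2^a/(2\ell)$.
Let $\omega$ be a primitive $\ell$th root of unity in an extension of $\GF(p)$.
On $\{0,1\}$, both $\omega^{x}$ and $\omega^{-x}$ are polynomials of degree $1$ in $x$.
The functions $u_J=\prod_{j\in J}\omega^{x_j}$ with $J\subseteq\{1,\ldots,a\}$ span all functions on $\{0,1\}^a$, so $\#S$ of them form a basis on $S$.
On $S$ we have $u_J=\prod_{j\notin J}\omega^{-x_j}$.
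Thus $u_J$ is represented there by a polynomial of degree at most $a/2-|\#J-a/2|$.

By $\binom{a}{j}\leq2^a/\sqrt a$, at most $2^a/(4\ell)$ sets $J$ satisfy $|\#J-a/2|<\sqrt a/(16\ell)$.
So at least $2^a/(4\ell)$ members of the basis do not, and $\mu(S)\leq\#S\cdot a/2-2^a\sqrt a/(64\ell^2)$.
\end{proof}

\section{Matrices of given rank}
From now on, a variable with values in $\GF(q)$ is regarded as $\log_pq$ coordinates over $\GF(p)$.
For $z\in\GF(q)$, let $g_z\in\PSL(2,q)$ be the permutation
\[
g_z:w\mapsto-\frac{1}{z+w}
\]
of $\GF(q)\cup\{\infty\}$.
We first show that a product of these maps can count modulo an integer coprime to $p$.
The idea of computing by words in a finite group is familiar from Barrington's theorem \cite{Bar89}.

\begin{lemma}\label{lem:fraction}
Let $r$ be a multiple of $4$, sufficiently large in terms of $q$, and let
\[
F_r=\{(z_1,\ldots,z_r)\in\GF(q)^r\mid g_{z_r}\cdots g_{z_1}(0)=0\}.
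\]
Then $\delta(F_r)\geq c_1\sqrt r$.
\end{lemma}

\begin{proof}
Up to sign, $g_{z'}g_z$ has the matrix
$\left(\begin{smallmatrix}1&0\\-z'&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$.
Each matrix in $\SL(2,q)$ with a nonzero upper right entry is the product of a lower, an upper and a lower unitriangular matrix.
Any matrix in $\SL(2,q)$ is such a matrix times an upper unitriangular one.
Hence the map
\[
g:\GF(q)^4\to\PSL(2,q),\qquad(z_1,z_2,z_3,z_4)\mapsto g_{z_4}g_{z_3}g_{z_2}g_{z_1}
\]
is surjective.
Let $\theta$ generate the intersection of $\PSL(2,q)$ with a Singer group of the projective line.
Its order $\ell=(q+1)/\gcd(2,q-1)$ is at least $2$ and coprime to $p$, and $\theta^j(0)=0$ if and only if $\ell\mid j$.

We cut $(z_1,\ldots,z_r)$ into segments of length $4$ and treat all but the last segment in turn, maintaining the following invariant.
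On the current box, the treated coordinates are constant, except for some coordinates $x_1,\ldots,x_a$ with range $\{0,1\}$.
The product of the maps $g_z$ over the treated segments equals $h\theta^{x_1+\cdots+x_a}$, where the exponent is summed in $\Z$ and $h\in\PSL(2,q)$ depends only on the box.
Initially, $a=0$ and $h=1$.

For the next segment, choose $\mathbf{z}_0,\mathbf{z}_1\in\GF(q)^4$ with $g(\mathbf{z}_0)=h^{-1}$ and $g(\mathbf{z}_1)=\theta h^{-1}$.
These points are different, so after an affine substitution in the segment they are the origin and the first unit vector.
Reveal all coordinates of the segment except for the first one.
If they are all zero, partition the range of the first coordinate into $\{0,1\}$ and singletons.
Otherwise, reveal it.
With probability $2q^{-4}$, whatever happened before, the segment is now restricted to $\{\mathbf{z}_0,\mathbf{z}_1\}$, and the invariant holds with a new coordinate $x_{a+1}$ and $h=1$.
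In all other cases the segment is constant, and only $h$ changes.

Eventually, $a$ is binomially distributed with the parameters $r/4-1$ and $2q^{-4}$.
For large $r$, we have $a\geq rq^{-4}/4$ with probability at least $1/2$.
Now reveal the last segment.
With conditional probability at least $q^{-4}$, it turns $h$ into the identity.
On such a box, $F_r$ is the set of all $x\in\{0,1\}^a$ of weight divisible by $\ell$.
The claim follows from Lemmas~\ref{lem:split} and~\ref{lem:mod}.
\end{proof}

The next step is a tridiagonalization in the manner of Lanczos \cite{Lan50}.
The point is that it can be carried out as a splitting procedure which never reveals the diagonal.

\begin{proposition}\label{prop:rank}
Let $k_0\leq k\leq m$ and $1\leq b\leq k/2$.
Let $S\subseteq\GF(q)^{k\times m}$ contain all matrices of rank $k-b$ and no matrix of rank $k-b+1$.
Then
\[
\delta(S)\geq c_2\sqrt{k}\,q^{-b(b+m-k)}.
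\]
\end{proposition}

\begin{proof}
Let $\cork Y$ be the number of rows of a matrix $Y$ minus its rank.
For $w\in\GF(q)$, let $Y[w]$ arise from $Y$ by adding $w$ to the upper left entry.
Let $Y[\infty]$ arise by deleting the first row and the first column.
We write $\mathbf{e}$ for the first unit row vector of any length.

Consider a matrix of free variables
\[
Y=\begin{pmatrix}z&\mathbf{u}\\\mathbf{v}&Y'\end{pmatrix},
\]
and reveal $\mathbf{u}$ and $\mathbf{v}$.
If one of them is zero, we stop.
Otherwise, choose invertible matrices $P,Q$ with $P\mathbf{v}=\mathbf{e}^\top$ and $\mathbf{u}Q=\mathbf{e}$, and take the entries of $Y_1=PY'Q$ as new free variables.
Then
\begin{equation}\label{eq:step}
\cork Y[w]=\cork Y_1[g_z(w)]\qquad\text{for all }w\in\GF(q)\cup\{\infty\}.
\end{equation}
Indeed, for $w=\infty$ both sides equal $\cork Y_1$.
For finite $w$, the matrix $Y[w]$ has the same rank as
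$\left(\begin{smallmatrix}z+w&\mathbf{e}\\\mathbf{e}^\top&Y_1\end{smallmatrix}\right)$.
By Gaussian elimination, this rank is $1+\rk Y_1[-1/(z+w)]$ if $z+w\neq0$, and $2+\rk Y_1[\infty]$ if $z+w=0$.

Starting with the full $k\times m$ matrix $Y=Y[0]$, we carry out this step $r=4\lfloor k/8\rfloor$ times, each time on the remaining lower right block.
All revealed vectors have length at least $k/2$, so the probability of stopping is at most $2rq^{-k/2}\leq1/2$.
If we do not stop, the free variables are $z_1,\ldots,z_r$ and the entries of a $(k-r)\times(m-r)$ matrix $Y_r$, and \eqref{eq:step} gives
\[
\cork Y=\cork Y_r\bigl[g_{z_r}\cdots g_{z_1}(0)\bigr].
\]

Now reveal $Y_r$.
Call it \emph{critical} if its corank is $b$, its row space does not contain $\mathbf{e}$, and its column space does not contain $\mathbf{e}^\top$.
With $\rho=k-r-b\geq0$, the probability of corank $b$ is
\[
q^{-(k-r)(m-r)}\qbinom{k-r}{\rho}{q}\prod_{j=0}^{\rho-1}(q^{m-r}-q^j)\;\geq\;\tfrac14q^{-b(b+m-k)}.
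\]
Given this corank, the row space and the column space are independent uniformly distributed proper subspaces.
Each of them contains a fixed nonzero vector with probability at most $1/2$.
So $Y_r$ is critical with probability at least $q^{-b(b+m-k)}/16$.

Let $Y_r$ be critical.
Adding a nonzero multiple of $\mathbf{e}^\top\mathbf{e}$ raises its rank by $1$.
Deleting the first column preserves the rank and therefore the column space, and the subsequent deletion of the first row preserves the rank again.
So $Y_r[0]$ has corank $b$, whereas $Y_r[w]$ has corank $b-1$ for all $w\neq0$, including $w=\infty$.
Therefore, on the current box, $S$ is precisely the set $F_r$.
Lemmas~\ref{lem:split} and~\ref{lem:fraction} give $\delta(S)\geq c_1\sqrt r\,q^{-b(b+m-k)}/32$.
\end{proof}

\section{Dense sets without trades}
We can now bound the number $\sigma$ of Lemma~\ref{lem:invariant}.

\begin{proposition}\label{prop:sigma}
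If $k\geq k_0$ and $k-t\leq k/2$, then $\log\sigma\geq c_3\sqrt k\,q^{-\kappa}$.
\end{proposition}

\begin{proof}
All ranks are at most $n$, so it suffices to show $\log\det L_I\geq c_3n\sqrt k\,q^{-\kappa}$ for the set $I$ of Lemma~\ref{lem:invariant}.
If $k\in I$, we replace $I$ by its complement in $\{0,\ldots,k\}$, using \eqref{eq:complement}.
In either case, $i=\max I$ then satisfies $t\leq i<k$.

Let $m=v-k$ and $M=\GF(q)^{k\times m}$.
We regard $M$ as a subset of $\G$ by identifying $A$ with the row space of $(I_k\mid A)$.
Then $\#M>n/4$.
The characters of $M$ are
\[
\chi_Y(A)=\zeta^{\operatorname{Tr}(\sum_{j,l}Y_{jl}A_{jl})},\qquad Y\in\GF(q)^{k\times m},
\]
where $\operatorname{Tr}$ is the trace from $\GF(q)$ to $\GF(p)$.

Let $R_j$ be the complex span of the restrictions to $M$ of the functions in $E_j$.
All maps $A\mapsto PAQ+A_0$ with invertible $P,Q$ are induced by $\GL(V)$, so they preserve $R_j$.
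The translations show that $R_j$ is spanned by characters.
The remaining maps show that whether $\chi_Y$ occurs depends only on $\rk Y$.

For an $i$-subspace $U$, the set $\{A\in M\mid U\leq A\}$ is empty or a coset of a group $\{A\mid HA=0\}$, where $H$ is an $i$-subspace of $\GF(q)^k$.
All these cosets occur.
The character $\chi_Y$ is trivial on this group if and only if the transposed columns of $Y$ lie in $H$.
Hence $R_0+\cdots+R_i$ is spanned by the $\chi_Y$ with $\rk Y\leq i$, and the same holds with $i-1$ in place of $i$.
It follows that $\sum_{j\in I}R_j$ is spanned by $\{\chi_Y\mid Y\in S\}$, for a set $S$ containing all matrices of rank $i$ and none of larger rank.

Let $\Lambda$ be the lattice of integer-valued functions in this span, and let $K$ be the sublattice of $L_I$ vanishing on $M$.
We have $\det L_I=\det K\cdot\det L'$, where $L'$ is the orthogonal projection of $L_I$ along the span of $K$, and $\det K\geq1$.
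Restriction to $M$ does not increase lengths, and it maps $L'$ injectively onto a sublattice of finite index of $\Lambda$.
So $\det L_I\geq\det\Lambda$.
Finally, $b=k-i$ satisfies $1\leq b\leq k/2$ and
\[
b(b+m-k)=(k-i)(v-k-i)\leq\kappa.
\]
The claim follows from Lemma~\ref{lem:det} and Proposition~\ref{prop:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=\sqrt k\,q^{-\kappa}$, so that the hypothesis reads $\log k\leq cX$.
For small $c$, it forces $k\geq k_0$ and $\kappa\leq k/2$.
As $k-t\leq\kappa$ and $v-2k<\kappa$, Proposition~\ref{prop:sigma} applies, and $v\leq3k$.
Thus the number $\tau$ in \eqref{eq:minkowski} satisfies $\log(\pi\tau^2)\leq c_4\log k\leq c_4cX$.
We choose $c$ so small that $(c_4+2)c\leq2c_3$.
Then $\pi\tau^2\sigma^{-2}\leq\beta^2$.
Raising \eqref{eq:minkowski} to a power, we get
\begin{equation}\label{eq:sum}
\sum_{x\in L\setminus\{0\}}\exp(-s\|x\|^2)\leq2^{-s/\beta^2}\qquad\text{for all }s\geq\beta^2.
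\end{equation}
Let $\mathcal{T}$ be the set of nonzero vectors of $L$ with entries in $\{0,1,-1\}$.
These are the differences of distinct $t$-equivalent sets.
For $x\in\mathcal{T}$, the size of the support is $\|x\|^2$.

(i) Put each $k$-subspace into $\ZZ$ independently with probability $\beta/2$.
By Markov's inequality, $\#\ZZ>\beta n$ has probability at most $1/2$.
By \eqref{eq:sum}, the probability that $\ZZ$ misses the support of some $x\in\mathcal{T}$ is at most
\[
\sum_{x\in\mathcal{T}}(1-\beta/2)^{\|x\|^2}\leq2^{-1/(2\beta)}<\tfrac12.
\]
So some choice of $\ZZ$ has both required properties.

(ii) Let $W$ be the inclusion matrix of $t$-subspaces versus $k$-subspaces, and let $\Gamma=W\Z^\G$.
Then $\Gamma/N\Gamma\cong(\Z/N\Z)^u$ with $u\leq\qbinom{v}{t}{q}$.
Choose $\B\subseteq\G\setminus\ZZ$ maximal such that the sum of the corresponding columns of $W$ lies in $N\Gamma$.
By Olson's theorem \cite{Ols69}, for a prime power $N$, any sequence of more than $u(N-1)$ elements of $(\Z/N\Z)^u$ has a nonempty subsequence with sum zero.
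So $\B$ misses at most $u(N-1)$ elements of $\G\setminus\ZZ$.

Write $W\B=NWy$ with $y\in\Z^\G$.
Then $N-1$ copies of $y$ and the vector $\B-(N-1)y$ are pairwise $t$-equivalent, showing that $\B$ is $(N,t)$-admissible.
Two parts of an $(N,t)$-partition of a nonempty subset of $\B$ would be a trade in $\G\setminus\ZZ$, contradicting (i).

(iii) Designs with the same parameters are $t$-equivalent.
By (i), each of them is determined by its intersection with $\ZZ$.

(iv) A uniformly random subset of $\G$ is $t$-equivalent to another subset only if, for some $x\in\mathcal{T}$, it contains all $B$ with $x(B)=1$ and no $B$ with $x(B)=-1$.
By \eqref{eq:sum} with $s=\log2$, the probability is at most $2^{-k^2\log2}\leq2^{-k}$.
\end{proof}

\begin{remark}
The range of Theorem~\ref{thm:main} contains infinitely many admissible parameter sets.
By the $q$-analog of Lucas' theorem, the series
\[
\LS_2[3](k-1,k,2k),\;k=2\cdot3^j-1,\qquad\text{and}\qquad\LS_q[2](k-1,k,2k),\;k=2^j-1,\;q\text{ odd},
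\]
are admissible.
They have $\kappa=1$, and deriving $s$ times gives $\kappa=s+1$.
These are the natural starting points for extending the recursions of \cite{BKKL17,KLW18} to higher strength.
For $j=2$, the second series gives the parameters $\LS_q[2](2,3,6)$ used in \cite{BKKL17}.
For $j=1$, the first one gives $\LS_2[3](4,5,10)$, from which the parameters $\LS_2[3](2,3,8)$ and $\LS_2[3](2,4,8)$ of \cite{BKOW14,KLW18} arise by taking derived and residual large sets.
\end{remark}

\begin{remark}
For designs on sets with $v=2k$ and $t=k-1$, which include the tightest cases of Hartman's conjecture, the determinant is explicit.
Here $L$ spans an irreducible module of the symmetric group, of dimension $\binom{2k}{k}/(k+1)$.
Let $m_j=\binom{2k}{j}-\binom{2k}{j-1}$ for $0\leq j<k$.
The matrix $WW^\top$ has the eigenvalues $(k-j)(k+1-j)$, and $W$ has a diagonal form with the entries $k-j$, both with multiplicities $m_j$ \cite{Wil90}.
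Hence
\[
(\det L)^2=\prod_{j=0}^{k-1}\Bigl(1+\frac1{k-j}\Bigr)^{m_j}.
\]
The $m_j$ with $k-j\leq\sqrt k$ sum to a positive proportion of $\binom{2k}{k}$, so $\log\sigma$ is at least a constant multiple of $\sqrt k$.
For large $k$, the above proof therefore gives the set analogs of (i)--(iv), with $\beta=\exp(-c\sqrt k)$ and the size $(1-\beta)\binom{2k}{k}-(N-1)\binom{2k}{k-1}$ in (ii).
\end{remark}

Two problems remain open.
The first one is to close the gap between $t^{1/2}$ and $t$ for the critical value of $q^\kappa$.
It would be enough to replace $\sqrt k$ by $k^{1-o(1)}$ in Proposition~\ref{prop:rank}.
The second one is the existence of the large sets in the two series above.
Theorem~\ref{thm:main} suggests that for large $j$, they exist only if some algebraic construction produces them.

\end{document}
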